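# Gauge-symmetric semimartingales on Lie groups: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semimartingale on a Lie group is gauge symmetric if its law is unchanged when its increments are transformed by an arbitrary predictable process with values in a given group $G$. Albeverio, De Vecchi, Morando and Ugolini gave a necessary condition on the characteristics, which is sufficient when the characteristics determine the law. We give necessary and sufficient conditions with no uniqueness assumption, for every Lie group, every topological group $G$ and every filtration. We also determine the extreme gauge-symmetric laws. When $G$ fixes no nonzero tangent vector at the identity, every gauge-symmetric law is a unique mixture of these. When $G$ is compact, connected and metrizable, invariance under two fixed deterministic transformations implies gauge symmetry.

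## 1. Introduction

### Known results

**General groups.** The main theorem of [1] (Theorem 4.5 in the arXiv numbering, which we use) shows that gauge symmetry implies identities between the characteristics along the original and the transformed path, one set for each predictable transformation. The converse is proved only when the characteristics determine the law. Under that hypothesis, and for second countable metrizable $G$, the identities become algebraic for independent increments and for a special product situation [1, Theorems 4.9, 4.11]. Discrete-time processes with densities are treated for $O(n)$ in [1, §4.3]. Later papers, such as [2, 7], apply the notion to symmetries of SDEs.

**Rotations.** De Vecchi [8] considered continuous $O(n)$-gauge-symmetric semimartingales with absolutely continuous characteristics and nondegenerate covariance. He proved that they have the form $\int f\,dW$, with $f$ independent of the Brownian motion $W$. His converse needs a uniqueness hypothesis, and he does not treat the degenerate or discontinuous cases.

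**Sign changes on $\mathbb R$.** Ocone [14] characterized the local martingales invariant under predictable sign changes by conditionally independent symmetric increments. He also showed that reflections at fixed times suffice as tests. For continuous paths, further criteria are in [4, 5, 9, 16]. One is tied to the ergodicity of Lévy's transformation, announced in [13].

### What is new

- **Theorem 1** characterizes gauge symmetry in the full generality of [1], without the uniqueness hypothesis. The characteristics must be algebraically invariant, and this invariance must survive the enlargement of the filtration by a canonical *radial part* of the process.
- **Theorem 2** is a de Finetti theorem with explicit extreme points. It allows jumps and noncompact or nonlinear actions. It contains the representation of [8] without the extra hypotheses, together with its converse.
- **Theorem 3** replaces all predictable transformations by two deterministic ones when $G$ is compact, connected and metrizable. Two is optimal.

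Testing with deterministic switches and conditioning on invariants are ideas of Ocone [14]. The passage from deterministic to predictable invariance is a theme of Kallenberg [12]. Lemma 4 extends Grigelionis' criterion for conditionally independent increments [11, §II.6]. The main new tool is a construction of the radial part by von Neumann's mean ergodic projection, which needs neither compactness nor amenability of $G$.

## 2. Setting and results

As in [1], $N$ is an $n$-dimensional Lie group with identity $e$. A topological group $G$ acts on $N$ by diffeomorphisms $z\mapsto gz$ that fix $e$. The action and its $z$-derivatives are jointly continuous.

Let $Z$ be a càdlàg $N$-valued semimartingale with $Z_0=e$, in a filtration $\mathbb F=(\mathcal F_t)$ satisfying the usual conditions. Its jumps are $J_t=Z_tZ_{t-}^{-1}$. For a σ-field $\mathcal K$, the usual augmentation of $(\mathcal F_t\vee\mathcal K)$ is written $\mathbb F\vee\mathcal K$. Measurability is understood modulo null sets, and "ucp" means locally uniformly in probability.

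### 2.1 Integrals and gauge transformations

Fix a basis $Y_1,\dots,Y_n$ of right-invariant vector fields, the associated exponential coordinates, and a small coordinate ball $U$ about $e$. Put
$$\mathcal T=\{f\in C_c^\infty(N):f(e)=0\},\qquad \mathcal T_0=\operatorname{span}\{f\circ g-f:f\in\mathcal T,\ g\in G\}.$$
Let $h\in\mathcal T^n$ agree with the coordinates on $U$. Let $w=|h|^2$ on $U$ and $w=1$ elsewhere. Write $\partial f$ (a row vector) and $\partial^2f$ for the coordinate derivatives at $e$.

We recall the integral of Cohen [6] used in [1]. Let $F_s$ be a predictable family of functions on $N$, locally bounded in $C^\infty(N)$, with $F_s(e)=0$. Embed $N$ as a closed submanifold of a Euclidean space. Extend $y\mapsto F_s(yZ_{s-}^{-1})$ to a function $\phi_s$ by a tubular retraction, and set
$$\int F(dZ)=\int\nabla\phi_s(Z_{s-})\,dZ_s+\tfrac12\int\nabla^2\phi_s(Z_{s-}):d[Z]^c_s+\sum_s\big(\phi_s(Z_s)-\nabla\phi_s(Z_{s-})(Z_s-Z_{s-})\big).$$
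The following properties are immediate.

- The integral is linear over locally bounded predictable scalars, and its jumps are $F_s(J_s)$.
- It equals $\sum_sF_s(J_s)$ if $\partial F=0$ and $\partial^2F=0$.
- $[\int F(dZ),\int F'(dZ)]=\int(FF')(dZ)$.

For $f\in\mathcal T$ define
$$X^f=\int f(dZ),\qquad X=(X^f)_{f\in\mathcal T},\qquad L=X^h,\qquad A=[L,L]^c.$$
Thus $X^f$ is linear in $f$, has bounded jumps, and satisfies $[X^f]=X^{f^2}$. Taylor's formula and the three properties give
$$\int F(dZ)=\int\partial F_s\,dL_s+\tfrac12\int\partial^2F_s:dA_s+\sum_s(F_s-\partial F_s\,h)(J_s).\tag{1}$$

A *gauge* is a predictable $G$-valued process $\gamma$ that is locally bounded, meaning locally confined to compact sets. The transformed process $\tilde Z=T_\gamma Z$ of [1] starts at $e$ and solves $d\tilde Z=\gamma(dZ)$. This means that for every smooth $\psi$,
$$\psi(\tilde Z)-\psi(e)=\int F(dZ),\qquad F_s(z)=\psi\big((\gamma_sz)\tilde Z_{s-}\big)-\psi(\tilde Z_{s-}).$$
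For a linear action on $\mathbb R^n$, it is $\int\gamma\,dZ$.

We call $Z$ **gauge symmetric for $\mathbb F$** if $T_\gamma Z$ has the law of $Z$ for every gauge $\gamma$. A *gauge-symmetric law* is the law of a process that is gauge symmetric for its natural filtration. The *switch* $T_{s,g}$ is given by the gauge equal to the identity on $(0,s]$ and to $g$ afterwards.

### 2.2 Invariant triplets

A *triplet* $\theta=(b,A,\nu)$ consists of:

- a càdlàg $\mathbb R^n$-valued function $b$ of finite variation, with $b_0=0$;
- a continuous matrix function $A$ with $A_0=0$ and positive semidefinite increments;
- a measure $\nu$ on $(0,\infty)\times(N\setminus\{e\})$ with $w*\nu_t<\infty$, $\nu(\{t\}\times N)\le1$ and $\Delta b_t=\int h(z)\,\nu(\{t\},dz)$.

Here $f*\nu_t=\int_{(0,t]\times N}f\,d\nu$. Put
$$\mathcal L^f(\theta)=\partial f\,b+\tfrac12\partial^2f:A+(f-\partial f\,h)*\nu .$$
These functions determine $\theta$: take $f$ vanishing near $e$, then $f=h^\alpha h^\beta$, then $f=h^\alpha$.

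The characteristics of $Z$ in the sense of [1] form a random triplet. Here $b$ is the predictable finite variation part of $L$, and $\nu$ compensates the jump measure. By (1), $\mathcal L^f$ is the predictable finite variation part of $X^f$.

Call $\theta$ **invariant** if $\mathcal L^{f\circ g}=\mathcal L^f$ for all $f,g$. With $\Gamma_g=\partial(h\circ g)$, this says
$$g_*\nu=\nu,\qquad \Gamma_gA\Gamma_g^{\top}=A,\qquad b=\Gamma_gb+\tfrac12\partial^2(h\circ g):A+(h\circ g-\Gamma_gh)*\nu.\tag{2}$$
These are the identities of [1, Theorem 4.9].

We record a separability fact. Write $f_j\rightsquigarrow f$ if $f_j\to f$ boundedly and pointwise, and in $C^2$ near $e$. In that case $|f_j-\partial f_j\,h|+f_j^2\le cw$ for a constant $c$. Hence $\mathcal L^{f_j}\to\mathcal L^f$, and $X^{f_j}\to X^f$ ucp.

Let $d$ be the continuous pseudometric on $G$ pulled back from the separable metrizable space $C^2(N,N)$. If $d(g_j,g)\to0$, then $f\circ g_j\rightsquigarrow f\circ g$. Fix countable sets $G'\subset G$ and $\mathcal T'\subset\mathcal T$ that are sequentially dense for these convergences. Using them, we see that *the characteristics of $Z$ are a.s. invariant if and only if $X^u$ is a local martingale for every $u\in\mathcal T_0$.*

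### 2.3 The radial part

Suppose that the characteristics of $Z$ are a.s. invariant. Put $V=\operatorname{tr}A+\sum_{s\le\cdot}w(J_s)$ and $\tau_k=k\wedge\inf\{t:V_t\ge k\}$. We have $X^{f^2}\le c_fV$ and $V_{\tau_k}\le k+\sup w$. Therefore
$$\|f\|^2=\sum_{k\ge1}2^{-k}\,E X^{f^2}_{\tau_k}$$
defines a Hilbert seminorm on $\mathcal T$. It depends only on the law of $Z$.

For $u\in\mathcal T_0$, the process $X^u$ stopped at $\tau_k$ is a square-integrable martingale, and
$$E\sup_{t\le\tau_k}|X^u_t|^2\le 2^{k+2}\|u\|^2.\tag{3}$$
Taking $u=f^2\circ g-f^2$ in $EX^u_{\tau_k}=0$ gives $\|f\circ g\|=\|f\|$. So $G$ acts unitarily on the completion of $\mathcal T$. The fixed vectors form the orthogonal complement of $\mathcal T_0$.

Let $\bar f$ be the projection of $f$ onto the fixed vectors. There are $f_j\in f+\mathcal T_0$ with $f_j\to\bar f$. We call $(f_j)$ an *averaging sequence* for $f$. Equivalently, it is a Cauchy sequence in $f+\mathcal T_0$ with $\|f_j\circ g-f_j\|\to0$ for every $g$. By (3), the ucp limit
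$$R^f=\lim_jX^{f_j}$$
exists and does not depend on the sequence. Moreover $R^{f\circ g}=R^f$, and $X^f-R^f$ is an $\mathbb F$-local martingale.

We call $R=(R^f)$ the **radial part** of $Z$, and put $\mathcal R=\sigma(R^f_t:f\in\mathcal T,\ t\ge0)$.

If $G$ is compact, Riemann sums for the Haar average $\int f\circ g\,dg$ form an averaging sequence. Then $R^f$ is $X$ evaluated at that average. For $O(n)$ acting on $\mathbb R^n$, the σ-field $\mathcal R$ is generated by $\operatorname{tr}A$ and $(|J_t|)_{t>0}$.

### 2.4 The theorems

**Theorem 1.** *The following are equivalent.*

**(a)** *$Z$ is gauge symmetric for $\mathbb F$.*

**(b)** *For all $s\ge0$ and $g\in G$, the processes $T_{s,g}Z$ and $Z$ have the same conditional law given $\mathcal F_s$.*

**(c)** *The $\mathbb F$-characteristics of $Z$ a.s. satisfy (2), and the local martingales $X^{f\circ g}-X^f$ remain local martingales in $\mathbb F\vee\mathcal R$.*

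**(d)** *There are a σ-field $\mathcal K$ and $\mathcal K$-measurable càdlàg processes $B^f$, $f\in\mathcal T$, with $B^f_0=0$ and $B^{f\circ g}=B^f$, such that each $X^f-B^f$ is a local martingale in $\mathbb F\vee\mathcal K$.*

*If these hold, one may take $\mathcal K=\mathcal R$ and $B=R$. Then $Z$ has conditionally independent increments given $\mathcal R$, with the conditional law given by (6) below, and the law of $R$ determines the law of $Z$.*

*For the natural filtration, (b) is equivalent to equality in law of $T_{s,g}Z$ and $Z$ for all $s,g$.*

Taking $\mathcal K$ trivial gives [1, Theorem 4.9] without its uniqueness, metrizability and countability hypotheses.

For a triplet $\theta$, let
$$p_r=\nu(\{r\}\times\cdot)+\big(1-\nu(\{r\}\times N)\big)\delta_e .$$
Let $\nu^c$ be the restriction of $\nu$ to the times $r$ with $p_r=\delta_e$. Write $dA=a\,d\lambda$ with $\lambda=\operatorname{tr}A$. Put $\mathfrak n^G=\{v\in\mathbb R^n:\Gamma_gv=v\text{ for all }g\}$.

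A set is *almost invariant* for a measure if each $g$ preserves it up to a null set. An invariant triplet is **ergodic** if:

- **(E1)** $\operatorname{range}(a_t)\cap\mathfrak n^G=\{0\}$ for $d\lambda$-a.e. $t$;
- **(E2)** $\nu^c$ has no almost invariant set of finite positive measure in $(0,\infty)\times N$;
- **(E3)** for every $r$, each almost invariant set for $p_r$ has probability $0$ or $1$.

Condition (E2) is the familiar ergodicity criterion for Poisson suspensions; see [3] and its references.

**Theorem 2.**

**(i)** *The extreme gauge-symmetric laws are exactly the laws of semimartingales with deterministic, invariant, ergodic characteristics.*

**(ii)** *Suppose $\mathfrak n^G=\{0\}$. Then $Z$ is gauge symmetric for $\mathbb F$ if and only if there is a random triplet $\theta$, a.s. invariant and ergodic, such that $Z$ is a semimartingale with characteristics $\theta$ in $\mathbb F\vee\sigma(\theta)$. This $\theta$ is a.s. unique. The map $\operatorname{Law}(\theta)\mapsto\operatorname{Law}(Z)$ is a bijection from the laws of random invariant ergodic triplets onto the gauge-symmetric laws.*

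The hypothesis in (ii) cannot be dropped. For trivial $G$, Brownian motion is gauge symmetric, but its law is not a mixture of laws of deterministic semimartingales. For this reason $B^f$ may have infinite variation in Theorem 1(d).

**Theorem 3.** *Let $G$ be compact, connected and metrizable. There are two Borel functions $\gamma_1,\gamma_2:(0,\infty)\to G$, depending only on $G$, with the following property. For every $N$, every action and every semimartingale $Z$, the law of $Z$ is gauge symmetric if and only if $T_{\gamma_1}Z$ and $T_{\gamma_2}Z$ both have the law of $Z$.*

## 3. Preliminaries

Itô's formula and (1) give, for smooth $\psi$,
$$\begin{aligned}\psi(Z)=\psi(e)&+\int Y_\alpha\psi(Z_-)\,dL^\alpha+\tfrac12\int Y_\alpha Y_\beta\psi(Z_-)\,dA^{\alpha\beta}\\&+\sum_s\big(\psi(J_sZ_{s-})-\psi(Z_{s-})-h^\alpha(J_s)Y_\alpha\psi(Z_{s-})\big).\end{aligned}\tag{4}$$

**Lemma 1.**

(i) *Let $L$ be an $\mathbb R^n$-valued semimartingale with $L_0=0$, and put $A=[L,L]^c$. Let $J$ be an optional $N$-valued process with $\Delta L=h(J)$. Suppose that $J$ lies outside any given neighbourhood of $e$ only finitely often in bounded time. Then (4) has a unique solution $Z$, defined for all times. Its jumps are $J$, and $X^h(Z)=L$.*

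(ii) *The laws of $Z$ and $X$ determine each other, and each process is a.s. a function of the other.*

(iii) *$T_\gamma Z$ exists for all times, and*
$$\int F(d\,T_\gamma Z)=\int(F\circ\gamma)(dZ).\tag{5}$$

*Proof.* (i) The jumps outside $U$ are isolated and can be inserted by hand, so assume $J\in U$. Then (4) is the equation of the stochastic exponential of $L$ [10]. It has a unique solution up to an explosion time, at which it leaves every compact set [6].

To exclude explosion, choose $\psi\in C_c^\infty(N)$ with $\psi(e)=1$. Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $\psi(Z_tZ_{\sigma_k}^{-1})=0$. Explosion before $t$ requires $\sigma_m\le t$ for every $m$.

By right invariance, (4) applies to $ZZ_{\sigma_k}^{-1}$ on each $(\sigma_k,\sigma_{k+1}]$. Summing over $k<m$ shows that, on $\{\sigma_m\le t\}$,
$$m\le\Big|\int_0^tH^m\,dL\Big|+cV_t.$$
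Here $H^m$ is predictable, $|H^m|\le c$, the constant $c$ does not depend on $m$, and $V=\operatorname{tr}A+\sum w(J)$. The right side is bounded in probability, so $P(\sigma_m\le t)\to0$.

Taking jumps in (4) shows that $Z$ has jumps $J$. Hence (4) holds both with $L$ and with $L'=X^h(Z)$. Compare the two equations when $\psi$ runs over the coordinates of an embedding, so that the matrix $(Y_\alpha\psi)$ has a smooth left inverse. We find that $L-L'$ is continuous and of finite variation. The continuous brackets therefore agree, and the same comparison gives $L=L'$.

(ii) The integrals defining $X$ can be computed in the natural filtration of $Z$, by Stricker's theorem, and so on its canonical space. Thus $X$ is a function of $Z$ that depends only on the law of $Z$. Likewise, solve (4) on the canonical space of $(L,J)$. By uniqueness, $Z$ is a function of $(L,J)$ that depends only on the law of $(L,J)$. Finally, $J$ is read off from the jumps of countably many $X^f$.

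(iii) Apply (i) to $\tilde L=\int(h\circ\gamma)(dZ)$ and $\tilde J=\gamma J$, obtaining $\tilde Z$. The maps $F\mapsto\int F(d\tilde Z)$ and $F\mapsto\int(F\circ\gamma)(dZ)$ agree on $h^\alpha$. By the bracket rule they agree on $h^\alpha h^\beta$. They also agree when $\partial F=0$ and $\partial^2F=0$. Hence they coincide. Taking $F_s(z)=\psi(z\tilde Z_{s-})-\psi(\tilde Z_{s-})$ shows that $d\tilde Z=\gamma(dZ)$. The solution of this equation is unique [1, Theorem 2.5]. ∎

**Lemma 2.** *Let $K\subset G$ be compact.*

(i) *The $K$-valued gauges that preserve the law of $Z$ form a class closed under pointwise sequential $d$-limits.*

(ii) *Let $\mathcal A$ be an algebra of subsets of a set $S$. Suppose a class of maps $S\to K$ is closed under such limits and contains the finitely valued maps with level sets in $\mathcal A$. Then it contains all $\sigma(\mathcal A)$-measurable maps.*

*Proof.* (i) Suppose $\gamma^j\to\gamma$ pointwise. The functions $f\circ g$, $g\in K$, are uniformly bounded, and bounded in $C^2$ near $e$. By (1), (5) and dominated convergence for stochastic integrals, $X^f(T_{\gamma^j}Z)\to X^f(T_\gamma Z)$ ucp. Now use Lemma 1(ii).

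(ii) Consider maps $\chi(1_{S_1},\dots,1_{S_m})$ with $\chi:\{0,1\}^m\to K$. Apply the monotone class theorem to one $S_i$ at a time. This gives all finitely valued measurable maps. Since $K$ is totally bounded for $d$, these approximate every measurable map. ∎

**Lemma 3.**

(i) *If real random variables $\xi,\xi'$ have the same law and $\xi'-\xi$ is integrable, then $E(\xi'-\xi)=0$.*

(ii) *A real semimartingale $B$ whose whole path is measurable with respect to the initial σ-field has finite variation.*

*Proof.* (i) Truncate both variables at $\pm c$. The difference of the truncations has mean zero and is dominated by $|\xi'-\xi|$. Let $c\to\infty$.

(ii) The variation of $B$ along a dyadic partition of $[0,t]$ is the integral of a simple predictable process bounded by $1$. These variations are therefore bounded in probability, and they increase to the total variation. ∎

## 4. Proof of Theorem 1

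**Lemma 4.** *Assume (d). Put $\mathbb H=(\mathcal H_t)=\mathbb F\vee\mathcal K$ and $M^f=X^f-B^f$. Let $\nu$ be the $\mathbb H$-compensator of the jump measure of $Z$. Let $C^f$ be the bracket of the continuous martingale part of $M^f$.*

*Then $\nu$ and $C^f$ are $\mathcal K$-measurable, and their joint law with $B$ is determined by the law of $B$. They satisfy $g_*\nu=\nu$ and $C^{f\circ g}=C^f$. For $s<t$,*
$$\begin{aligned}E\big[e^{i(X^f_t-X^f_s)}\mid\mathcal H_s\big]={}&\exp\Big\{i(B^f_t-B^f_s)-\tfrac12(C^f_t-C^f_s)+\int_{(s,t]\times N}(e^{if}-1-if)\,d\nu^c\Big\}\\&\times\prod_{s<r\le t}p_r\big(e^{i(f-p_rf)}\big).\end{aligned}\tag{6}$$

The process $Z$ need not be an $\mathbb H$-semimartingale here.

*Proof.* **Jumps.** If $\partial f=0$, then $X^f$ has finite variation by (1). So $B^f$ is an $\mathbb H$-semimartingale, and it has finite variation by Lemma 3(ii). It is $\mathbb H$-predictable, so it is the compensator of $X^f$.

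In particular, $f*\nu=B^f$ when $f$ vanishes near $e$. Thus $\nu$ is a function of $B$ and is invariant.

For general $f$, write $M=M^f$. The predictable projection of $\Delta M$ vanishes, so $\Delta B^f_r=p_rf$. Hence
$$\Delta M_r=f(J_r)-p_rf .$$
The jumps of $M$ are bounded, and compensating their squares gives
$$\langle M\rangle=C^f+f^2*\nu^c+\sum_{r\le\cdot}\operatorname{Var}_{p_r}(f).\tag{7}$$

**The bracket.** Fix $t$. Let $\delta_i$ denote increments along the grid $2^{-m}\mathbb Z$, cut off at $0$ and $t$. As $m\to\infty$, we have in probability
$$\sum_i(\delta_iX^f)^2\to X^{f^2}_t,\qquad\sum_i(\delta_iM)^2\to[M]_t.$$

The sum $\sum_i\delta_iB^f\,\delta_iM$ is the integral against $M$ of the $\mathbb H$-predictable process equal to $\delta_iB^f$ on the $i$th interval. These integrands converge pointwise to $\Delta B^f$. They are dominated by the $\mathcal H_0$-measurable variable $2\sup_{[0,t]}|B^f|$. So the sum converges in probability to $\int_0^t\Delta B^f\,dM$. Consequently
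$$\sum_i(\delta_iB^f)^2\longrightarrow Q^f_t:=X^{f^2}_t-[M]_t-2\int_0^t\Delta B^f\,dM .$$

The process $Q^f$ is càdlàg. As a limit of these sums, it is increasing and $\mathcal K$-measurable, and $Q^{f\circ g}=Q^f$. Also
$$[M]-(B^{f^2}-Q^f)=M^{f^2}-2\int\Delta B^f\,dM$$
is a local martingale. Since $\partial(f^2)=0$, the process $B^{f^2}$ has finite variation. Therefore
$$\langle M\rangle=B^{f^2}-Q^f.$$
Together with (7), this proves the assertions about $C^f$.

**The formula.** Put $Y=e^{iM}$ and
$$\Psi=-\tfrac12C^f+(e^{if}-1-if)*\nu^c+\sum_{r\le\cdot}\big(p_r(e^{i(f-p_rf)})-1\big).$$
The process $\Psi$ is $\mathcal K$-measurable and has finite variation by (7). Itô's formula and compensation of the jumps show that $Y-\int Y_-\,d\Psi$ is a local martingale.

Let $\Psi^c$ be the continuous part of $\Psi$. For $s\le t$ set
$$D_s=e^{\Psi^c_t-\Psi^c_s}\prod_{s<r\le t}(1+\Delta\Psi_r).$$
Then $D$ is predictable and of finite variation, $|D|\le1$, $D_t=1$, and $dD=-D\,d\Psi$. Integration by parts gives
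$$d(YD)=D\,dY+Y_-\,dD=D\,(dY-Y_-\,d\Psi).$$
So $YD$ is a bounded martingale on $[0,t]$. Thus $E[Y_t\mid\mathcal H_s]=Y_sD_s$, which is (6). ∎

We now prove the four implications.

**(a) ⇒ (c).** Fix $f$ and $g$, and put $D=X^{f\circ g-f}$. Since $D$ has bounded jumps, there are arbitrarily large stopping times $\tau$ for which $D^\tau$ is bounded.

For $s<t$ and $E\in\mathcal F_s$, let $\Pi=(E\times(s,t])\cap\,]\!]0,\tau]\!]$. Let $\gamma$ equal $g$ on $\Pi$ and the identity elsewhere. By (a), $\tilde X=X(T_\gamma Z)$ has the law of $X$. By (5),
$$\tilde X^\varphi=X^\varphi+\int1_\Pi\,dX^{\varphi\circ g-\varphi},\qquad\varphi\in\mathcal T.\tag{8}$$
In particular, $\tilde X^f_t-X^f_t=1_E(D^\tau_t-D^\tau_s)$. By Lemma 3(i), this has mean zero. So $D$ is an $\mathbb F$-local martingale. The characteristics are therefore invariant, and $R$ is defined.

Let $(\varphi_j)$ be an averaging sequence for $\varphi$. Since $\|\varphi_j\circ g-\varphi_j\|\to0$, equations (3) and (8) show that $\tilde X^{\varphi_j}$ and $X^{\varphi_j}$ have the same limit $R^\varphi$. It follows that
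$$(\tilde X,R)\text{ and }(X,R)\text{ have the same law.}$$
For $\Lambda\in\mathcal R$, apply Lemma 3(i) to $1_\Lambda\tilde X^f_t$ and $1_\Lambda X^f_t$. We obtain
$$E\big[1_\Lambda1_E(D^\tau_t-D^\tau_s)\big]=0.$$
By a monotone class argument and right-continuity, $D^\tau$ is a martingale in $\mathbb F\vee\mathcal R$.

**(c) ⇒ (d).** Let $(f_j)$ be an averaging sequence for $f$. Stopped at $\tau_k$, the processes $X^{f-f_j}$ are square-integrable martingales in $\mathbb F\vee\mathcal R$. By (3), they converge in $L^2$ to the stopped process $X^f-R^f$. So (d) holds with $\mathcal K=\mathcal R$ and $B=R$.

**(d) ⇒ (b).** By (5), $X(T_{s,g}Z)=S_{s,g}X$, where
$$(S_{s,g}x)^f_t=x^f_{t\wedge s}+x^{f\circ g}_t-x^{f\circ g}_{t\wedge s}.$$
The right side of (6) is $\mathcal K$-measurable and is unchanged when $f$ is replaced by $f\circ g$. Let $s=t_0<\dots<t_m$. By successive conditioning, the same two properties hold for
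$$E\Big[\exp\Big(i\sum_k(X^{f_k}_{t_k}-X^{f_k}_{t_{k-1}})\Big)\,\Big|\,\mathcal H_s\Big].$$
Since $X^f$ is linear in $f$, these quantities determine the conditional law of all increments of $X$ after $s$. Hence $S_{s,g}X$ and $X$ have the same conditional law given $\mathcal H_s$, and so given $\mathcal F_s$. Applying Lemma 1(ii) under $P(\cdot\mid E)$, for $E\in\mathcal F_s$, gives (b).

This computation also shows that the increments of $X$ after $s$ are conditionally independent of $\mathcal H_s$ given $\mathcal K$. By Lemma 1 started at time $s$, the same holds for $(Z_tZ_s^{-1})_{t\ge s}$. Taking $s=0$ and expectations shows that the law of $B$ determines the law of $Z$.

**(b) ⇒ (a).** By Lemma 1(ii), $S_{s,g}X$ and $X$ have the same conditional law given $\mathcal F_s$.

First let $\gamma$ be elementary. That is, $\gamma=g_1\cdots g_i$ on $(s_i,s_{i+1}]$, where $0=s_1<\dots<s_m<s_{m+1}=\infty$ and each $g_i$ is finitely valued and $\mathcal F_{s_i}$-measurable. Then
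$$X(T_\gamma Z)=S_{s_1,g_1}\cdots S_{s_m,g_m}X.$$
Condition on the values of $g_1,\dots,g_m$, which are $\mathcal F_{s_m}$-measurable. By (b), removing $S_{s_m,g_m}$ does not change the law. By induction, $\gamma$ preserves the law of $Z$.

Apply Lemma 2 to the algebra generated by the predictable rectangles. It shows that every gauge with values in a compact set preserves the law. For a general gauge, replace $\gamma$ by the identity after a localizing time. This leaves $T_\gamma Z$ unchanged up to that time, so (a) follows in the limit.

**The natural filtration.** Suppose every switch preserves the law. The switch $T_{s+\varepsilon,g}$ does not alter the path up to $s+\varepsilon$. It therefore preserves the conditional law given that part of the path, and so given $\mathcal F_s$. Since $S_{s+\varepsilon,g}X\to S_{s,g}X$ pointwise as $\varepsilon\downarrow0$, (b) follows. The converse is immediate. ∎

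## 5. Proof of Theorem 2

For an invariant triplet $\theta$, define the Hilbert space
$$\mathfrak h_\theta=L^2(A)\oplus L^2(\nu^c)\oplus\bigoplus_rL^2_0(p_r).$$
Here $L^2(A)$ consists of row-vector functions of time, with squared norm $\int\xi a\xi^\top d\lambda$, and $L^2_0$ denotes functions of mean zero. The group acts unitarily, by $\xi\mapsto\xi\Gamma_g$ on the first summand and by composition on the others.

The maps
$$\iota_tf=1_{(0,t]}\cdot\big(\partial f,\ f,\ (f-p_rf)_r\big)$$
from $\mathcal T$ to $\mathfrak h_\theta$ are equivariant and continuous for $\rightsquigarrow$. The squared norm of $\iota_tf$ is
$$v_t(f)=\partial f\,A_t\,\partial f^\top+f^2*\nu^c_t+\sum_{r\le t}\operatorname{Var}_{p_r}(f)\le\mathcal L^{f^2}_t.$$

**Lemma 5.** *The vectors $\iota_tf$ span a dense subspace of $\mathfrak h_\theta$. A vector fixed by $G'$ is fixed by $G$. The triplet $\theta$ is ergodic if and only if $\mathfrak h_\theta$ has no nonzero fixed vector.*

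*Proof.* Let $(\xi,\varphi,(\varphi_r))$ be orthogonal to all $\iota_tf$. Taking jumps in $t$ gives $p_r(\varphi_rf)=0$ for all $f$. So $\varphi_r$ vanishes off $e$, and it is zero because it is centred. Test functions vanishing near $e$ then give $\varphi=0$. Finally, the choices $f=h^\alpha$ give $\xi a=0$. This proves density.

The action is $d$-continuous on the vectors $\iota_tf$, and hence on all vectors. This gives the second assertion.

By considering level sets, (E2) and (E3) say exactly that the second and third summands have no nonzero fixed vector. For the first summand, (2) gives $a\Gamma_g^\top=\Gamma_g^{-1}a$ a.e. Thus $\xi$ is fixed exactly when $a\xi^\top\in\mathfrak n^G$ a.e. Under (E1), this forces $\xi=0$ in $L^2(A)$.

If (E1) fails, choose measurably $y_t\in\operatorname{range}(a_t)\cap\mathfrak n^G$, nonzero on a set of positive measure. Put $\xi^\top=a^+y$, where $a^+$ is the pseudoinverse. Restricting to a set on which $t$ and $\xi_t$ are bounded gives a nonzero fixed vector. ∎

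**Lemma 6.** *Suppose $Z$ is a semimartingale in $\mathbb F\vee\mathcal K$, with characteristics $\theta$ that are $\mathcal K$-measurable and a.s. invariant. Then $\theta$ is a.s. ergodic if and only if $R^f=\mathcal L^f(\theta)$ for all $f$.*

*Proof.* Condition (d) holds with $B^f=\mathcal L^f(\theta)$, so $R$ is defined. Since $B^f$ has finite variation, $C^f=\partial f\,A\,\partial f^\top$. By (7), $\langle M^f\rangle=v(f)$. For an averaging sequence $(f_j)$ for $f$, invariance gives
$$M^{f_j}=X^{f_j}-\mathcal L^f(\theta)\longrightarrow R^f-\mathcal L^f(\theta).\tag{9}$$
The convergence holds in $L^2$, uniformly on each $[0,\tau_k]$.

Suppose the limit is zero for all $f$. Then $Ev_{\tau_k}(f_j)\to0$ for each $k$. Along a subsequence, a.s. $\iota_tf_j\to0$ for all $t$. Thus, a.s., every $\iota_tf$ with $f\in\mathcal T'$ lies in the closure of $\iota_t\mathcal T_0$. It is therefore orthogonal to every fixed vector. By Lemma 5, $\theta$ is a.s. ergodic.

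Conversely, suppose $\theta$ is a.s. ergodic. Choose the averaging sequence so that $\sum_j\|f_j-\bar f\|<\infty$. For every $\varphi\in\mathcal T$,
$$Ev_{\tau_k}(\varphi)\le EX^{\varphi^2}_{\tau_k}\le2^k\|\varphi\|^2.$$
Hence a.s., for all $t$ and all $g\in G'$,
$$\sum_j\big(v_t(f_{j+1}-f_j)^{1/2}+v_t(f_j\circ g-f_j)^{1/2}\big)<\infty.$$
So $\iota_tf_j$ converges to a fixed vector, which is zero by Lemma 5. Thus $\langle M^{f_j}\rangle_t\to0$ a.s. By Lenglart's inequality, $M^{f_j}\to0$ ucp. Now use (9). ∎

**Proof of (ii).** The "if" part follows from Theorem 1(d).

Conversely, let $Z$ be gauge symmetric, and put $\mathbb H=\mathbb F\vee\mathcal R$. The covectors $\partial u$, $u\in\mathcal T_0$, form the annihilator of $\mathfrak n^G$. By hypothesis this is the whole dual space. So $h^\alpha=u+f$ with $u\in\mathcal T_0$ and $\partial f=0$.

Here $X^u$ is an $\mathbb H$-local martingale, and $X^f$ has finite variation. Hence $L$ is an $\mathbb H$-semimartingale. The integrands in (4) are left-continuous, so the integrals agree in the two filtrations. Therefore $Z$ is an $\mathbb H$-semimartingale.

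Each $R^f$ is now an $\mathbb H$-semimartingale, and it has finite variation by Lemma 3(ii). So the $\mathbb H$-characteristics $\theta$ satisfy $\mathcal L^f(\theta)=R^f$. Thus $\theta$ is a.s. invariant and generates $\mathcal R$. It is a.s. ergodic by Lemma 6.

The same lemma shows that any $\theta$ as in the statement satisfies $\mathcal L^f(\theta)=R^f$. This gives uniqueness. Averaging sequences depend only on the law of $Z$, so that law determines the law of $\theta$. By (6), the law of $\theta$ determines the law of $Z$.

It remains to realize an arbitrary random triplet $\theta$. Choose a Borel function $k$ that vanishes on $U$ and maps $N\setminus U$ injectively into $[1,2]$. Then $\phi=(h,k):N\to\mathbb R^{n+1}$ is bounded and injective, and $|\phi|^2\le cw$. Use a truncation function equal to the identity on $\phi(N)$.

Every deterministic Euclidean triplet is the triplet of a semimartingale with independent increments [11, II.5.2, III.2.16]. Given $\theta$, sample such a process $\Xi$ with characteristics
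$$\big((b,k*\nu),\ A\oplus0,\ \phi_*\nu\big).$$
Its law depends measurably on $\theta$, by the Lévy–Khintchine formula. Include $\theta$ in the initial σ-field. Let $L$ be the first $n$ coordinates of $\Xi$, and let $J=\phi^{-1}(\Delta\Xi)$. Lemma 1(i) gives a semimartingale $Z$ with characteristics $\theta$. ∎

**Proof of (i).** Suppose the law of $Z$ is extreme. Let $\Lambda\in\mathcal R$ have probability strictly between $0$ and $1$. Condition (d), with $\mathcal K=\mathcal R$, persists under conditioning on $\Lambda$ and on its complement. Since $\mathcal R\subset\sigma(Z)$, this splits the law into two different gauge-symmetric laws, a contradiction.

So $\mathcal R$ is trivial. Each $R^f$ is then a deterministic semimartingale, and it has finite variation. Hence the characteristics satisfy $\mathcal L^f=R^f$ and are deterministic. They are ergodic by Lemma 6.

Conversely, suppose the characteristics under $P$ are deterministic, invariant and ergodic. Then $P$ is gauge symmetric by (d), and $R$ is deterministic by Lemma 6. Let $Q\le cP$ be a gauge-symmetric law. The integrals $X^f$ are the same under $Q$, and $\|\cdot\|_Q^2\le c\|\cdot\|_P^2$. So averaging sequences for $P$ are averaging sequences for $Q$. The radial part under $Q$ is therefore the same deterministic family. Theorem 1 gives $Q=P$, so $P$ is extreme. ∎

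## 6. Proof of Theorem 3

We use the theorem of Schreier and Ulam [15]: in a compact connected metrizable group, the pairs that generate a dense subgroup are dense among all pairs. We combine it with a standard Baire argument.

Let $\mathcal C=\{0,1\}^{\mathbb N}$, and give the group $C(\mathcal C,G)$ the uniform topology. It is a Polish group. The maps depending only on the first $m$ coordinates form a compact connected subgroup $G_m\cong G^{2^m}$. These subgroups increase, and their union is dense.

Let $O\subset C(\mathcal C,G)$ be nonempty and open. The pairs that generate a subgroup meeting $O$ form an open set. This set is also dense. Indeed, approximate a given pair by a pair in some $G_m$ that meets $O$, and then perturb it to a pair generating a dense subgroup of $G_m$.

By Baire's theorem, some pair $(c_1,c_2)$ generates a dense subgroup of $C(\mathcal C,G)$. Fix a Borel isomorphism $j:(0,\infty)\to\mathcal C$, and put $\gamma_i=c_i\circ j$.

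Suppose that $\gamma_1$ and $\gamma_2$ preserve the law of $Z$. Let $\Sigma$ be the set of Borel maps $c:\mathcal C\to G$ such that $c\circ j$ preserves this law.

By (5), $T_{\gamma\gamma'}=T_\gamma T_{\gamma'}$. For deterministic $\gamma$, the law of $T_\gamma Z$ depends only on the law of $Z$, as in Lemma 1(ii). Hence $\Sigma$ is a group. By Lemma 2(i), it is closed under pointwise sequential limits. It therefore contains $C(\mathcal C,G)$.

By Lemma 2(ii), applied to the algebra of clopen sets, $\Sigma$ contains all Borel maps. In particular, every switch preserves the law, and Theorem 1 gives gauge symmetry. The converse is immediate. ∎

**Sharpness.** One deterministic gauge $\gamma$ never suffices for $SO(3)$ acting on $\mathbb R^3$. Take $y\ne0$ on the axis of $\gamma(1)$, and let $Z=y1_{[1,\infty)}$. Then $T_\gamma Z=Z$, but $Z$ is not gauge symmetric.

Connectedness cannot be dropped. Given finitely many deterministic gauges for $G=\{\pm1\}$, there are times $0<s<t$ such that each gauge takes equal values at $s$ and $t$. Let $\varepsilon$ be a fair sign. All these gauges preserve the law of $\varepsilon(1_{[s,\infty)}+1_{[t,\infty)})$, which is not gauge symmetric.

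## 7. Examples

**Compact groups.** If $G$ is compact, $e$ has a base of invariant neighbourhoods. So (E2) means $\nu^c=0$. Condition (E3) means that each $p_r$ is the invariant probability on a single orbit.

**Corollary.** *Let $G\subset O(n)$ be closed and transitive on the unit sphere. The gauge-symmetric laws on $\mathbb R^n$ are exactly the laws of*
$$Z_t=W_{\kappa_t}+\sum_{0<r\le t}\rho_r\,\eta_r .$$
*Here $(\kappa,\rho)$ is an arbitrary random pair such that $\kappa$ is continuous and nondecreasing, $\kappa_0=0$, $\rho\ge0$, and $\sum_{r\le t}\rho_r^2<\infty$ for all $t$. Given this pair, $W$ is a standard Brownian motion, the $\eta_r$ with $\rho_r>0$ are uniform on the sphere, and all of these are independent. The series converges conditionally in $L^2$.*

*Proof.* Transitivity gives $\mathfrak n^G=\{0\}$. Take $h(z)=z\chi(|z|)$ with a cutoff $\chi$. Then (2) forces $b=0$ and $A=\kappa I$. The orbits are spheres, so Theorem 2(ii) gives the result. ∎

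**A noncompact nonlinear action.** Let $N=\mathbb R/2\pi\mathbb Z$ and $x=\cot(z/2)$. Let $G$ consist of the maps $x\mapsto\pm x+c$. They are diffeomorphisms of the circle that fix $z=0$, and $\mathfrak n^G=\{0\}$.

An invariant $\nu$ has the form $d\kappa_t\,dx$. The bound $\nu(\{t\}\times N)\le1$ forces $\kappa$ to be continuous. With $h$ odd, the reflection in (2) gives $b=0$.

For translation by $c$, we have $\Gamma_g=1$ and $\partial^2(h\circ g)=-c$. Also $(h\circ g-h)*\nu=0$, because $h$, as a function of $x$, has integrable derivative and tends to $0$ at $\pm\infty$. So (2) gives $A=0$.

All the resulting triplets are invariant and ergodic. The measure $dx=dz/(2\sin^2(z/2))$ is proportional to the Lévy measure of the wrapped Cauchy process. By Theorem 2, *the gauge-symmetric laws are exactly those of the symmetric Cauchy process modulo $2\pi$, run with an independent continuous clock.*

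**The enlargement in (c) is needed.** For $G=\{\pm1\}$, the process $Z_t=(W_t^2-t)/2$ has invariant characteristics. But $Z_t$ is bounded below and $-Z_t$ is not.

**The filtration matters.** In [1], a filtration is called *generalized natural* if the characteristics in it are predictable for the natural filtration. Gauge symmetry can differ between such filtrations.

Let $\varepsilon$ be a fair sign independent of a Brownian motion $W$. Put $\rho=2$ if $\varepsilon W_1>0$, and $\rho=1$ otherwise. Set
$$Z_t=W_{t\wedge1}+\rho\,(W_t-W_{t\wedge1}).$$
Since $\rho$ is independent of $W$, the law of $Z$ is gauge symmetric for $\{\pm1\}$.

In $\mathbb F^W\vee\sigma(\varepsilon)$, the characteristics are still $(0,[Z],0)$, so this filtration is generalized natural. Yet $\varepsilon Z_1>0$ exactly when $[Z]_2=5$, whereas $Z_1$ and $[Z]_2$ are independent. So the constant gauge $\varepsilon$ changes the law. Theorem 1 decides gauge symmetry separately for each filtration.
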